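\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Lc}{\Lambda^{\rm c}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\an}{a_n^{(0)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf STEP #1.}\ }

\begin{document}

\title[Annealed deviations of random walk in random scenery]{Annealed deviations of random walk in random scenery:\\ the complete phase diagram}
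\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n=\sum_{k<n}Y(S_k)$, where $S$ is a symmetric random walk on $\Z^d$ with finite variance and $Y$ is an independent, centred i.i.d.\ scenery with finite variance and $\log\P(Y(0)>r)\sim-Dr^q$, $q>1$. We find the logarithmic asymptotics of $\P(\frac1nZ_n\ge b_n)$, with the exact constant, for every $d$, every $q>1$ and every sequence $(b_n)$ above the scale of typical fluctuations. For $b_n\ll n^{1/q}$ the rate is the infimal convolution of a Gaussian term, a continuum variational formula and a lattice one. This includes all crossovers and the critical case $q=d/2$, where the continuum formula of Gantert, K\"onig and Shi is in general not the right one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and motivation}

Let $S=(S_k)_{k\ge0}$ be a random walk on $\Z^d$ with $S_0=0$, and let $Y=(Y(z))_{z\in\Z^d}$ be an i.i.d.\ field, independent of $S$. With the local times $\ell_n(z)=\#\{k<n\colon S_k=z\}$, the \emph{random walk in random scenery} is
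\[
Z_n=\sum_{k=0}^{n-1}Y(S_k)=\ip{\ell_n}{Y}.
\]
If walk and scenery are centred with finite variance, then by \cite{KS79,B89} the typical size of $\frac1nZ_n$ is
\[
\an=n^{-1/4}\quad(d=1),\qquad \an=(n^{-1}\log n)^{1/2}\quad(d=2),\qquad \an=n^{-1/2}\quad(d\ge3).
\]
We study $\P(\frac1nZ_n\ge b_n)$ for $b_n\gg\an$, averaged over walk and scenery, when $\log\P(Y(0)>r)\sim-Dr^q$ with $q>1$.

Gantert, K\"onig and Shi \cite{GKS07}, building on \cite{AC03}, found the exact rate for $q>d/2$ when $b_n$ is constant or $1\ll b_n\ll n^{1/q}$. They left three cases open: $q<d/2$, $q=d/2$ and $\an\ll b_n\ll1$. Parts of these have been settled since. Fleischmann, M\"orters and Wachtel \cite{FMW08} obtained the exact rate for $b_n\ll n^{-1/3}$ in $d\ge3$ and for $b_n\ll1/\log n$ in $d=2$. Speeds, without constants, were found by Asselah and Castell \cite{AC07a,AC07b} for $q<d/2$ and for $d\ge5$, and by Asselah \cite{A08} in $d=3$. For $d\ge5$, $q<d/2$ and $nb_n=un^\beta$ with $\frac{q+1}{q+2}<\beta<1+\frac1q$, Asselah \cite{A09} proved that the rate exists, for the lazy nearest-neighbour walk in a symmetric unimodal scenery. His constant comes from subadditivity and is identified for $q=2$. Closely related are the tails of $\|\ell_n\|_p$, which govern Gaussian sceneries when $p=2$. See \cite{Ch10} for $p=2$, and \cite{Ca10,La10,CLM14} for sharp results in continuous time at levels far above the mean.

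In this paper we determine the rate throughout. To our knowledge this is new, for general sceneries, in the critical case $q=d/2$, for $q<d/2$ in $d\in\{3,4\}$, and in $d\ge3$ for $n^{-1/3}\lesssim b_n\ll1$ outside the region of \cite{A09}. In particular, the crossovers out of the Gaussian regime in $d\ge3$ appear to be new.

The results are in Section~\ref{s:res} and a heuristic account is in Section~\ref{s:heur}. Section~\ref{s:var} analyses the variational formulas and Section~\ref{s:prep} provides the probabilistic tools. The upper and lower bounds are proved in Sections~\ref{s:ub} and~\ref{s:lb}. The appendix treats deviations within a logarithmic factor of $\an$.

\subsection{Results}\label{s:res}

The following two assumptions are in force throughout.

\smallskip\noindent{\bf Assumption (S).} \emph{$S_1$ is symmetric, $\E|S_1|^2<\infty$, and the support of $S_1$ generates $\Z^d$.}

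\smallskip\noindent{\bf Assumption (Y).} \emph{$\E Y(0)=0$, $\sigma^2=\E Y(0)^2<\infty$, and $\log\P(Y(0)>r)\sim-Dr^q$ as $r\to\infty$, for some $D>0$ and $q>1$.}

\smallskip
Let $\Gamma$ be the covariance matrix and $P$ the transition operator of the walk. Put $H(t)=\log\E e^{tY(0)}$ and $I(r)=\sup_{t\ge0}[tr-H(t)]$ for $r\ge0$. The rate has three ingredients. The first is the variance
\[
\gamma_n=0\quad(d=1),\qquad\gamma_n=\frac{\log n}{\pi\sqrt{\det\Gamma}}\quad(d=2),\qquad\gamma_n=2\sum_{k\ge0}\P(S_k=0)-1\quad(d\ge3).
\]
The second is a continuum formula. With $\cD(\psi)=\frac12\|\Gamma^{1/2}\nabla\psi\|_2^2$, let
\begin{equation}\label{KI}
K_I(u)=\inf\Big\{\cD(\psi)+\int_{\R^d}I(\varphi)\colon\psi\in H^1(\R^d),\ \|\psi\|_2\le1,\ \varphi\ge0,\ \int_{\R^d}\varphi\psi^2\ge u\Big\}.
\end{equation}
By convex duality this is the function $K_H$ of \cite[Theorem 1.3]{GKS07}. With $Dr^q$ in place of $I(r)$ it becomes $K_{D,q}u^{2q/(d+2)}$, where $K_{D,q}$ is the constant of \cite[Theorem 1.1]{GKS07}. With $r^2/2\sigma^2$ in place of $I(r)$ we call it $K_G(u)=K_G(1)u^{4/(d+2)}$.

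The third ingredient lives on the lattice. For bounded $W\colon\Z^d\to\R$ let
\[
\Lambda(W)=\log\big\|e^{W/2}Pe^{W/2}\big\|_{\ell^2\to\ell^2}.
\]
For $q\le d/2$ (so $d\ge3$) define
\begin{gather*}
\chi_q=\inf\{\|V\|_q\colon V\ge0\text{ finitely supported},\ \Lambda(V)>0\}\in(0,\infty),\\
\widehat K_{D,q}=\min_{t>0}\Big[Dt^q+\frac{\chi_q}t\Big]=(q+1)D^{\frac1{q+1}}\Big(\frac{\chi_q}q\Big)^{\frac q{q+1}}.
\end{gather*}
Finally, put
\begin{equation}\label{F}
\cF_n(b)=\inf_{\substack{u_1,u_2,u_3\ge0\\u_1+u_2+u_3=b}}\Big\{\frac{nu_1^2}{2\sigma^2\gamma_n}+n^{\frac d{d+2}}K(u_2)+\widehat K_{D,q}\,(nu_3)^{\frac q{q+1}}\Big\},
\end{equation}
with the following conventions, under which a term whose variable is set to zero is omitted:
\begin{itemize}
\item if $q>d/2$, then $K=K_I$ and $u_3=0$, and for $d=1$ also $u_1=0$;
\item if $q=d/2$, then $K=K_I$;
\item if $q<d/2$, then $K=K_G$ for $d=3$, and $u_2=0$ for $d\ge4$.
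\end{itemize}

\begin{theorem}[The phase diagram]\label{t:main}
For all $d\ge1$, all $q>1$ and every sequence with $\an\ll b_n\ll n^{1/q}$,
\[
\log\P(\tfrac1nZ_n\ge b_n)\sim-\cF_n(b_n),\qquad n\to\infty.
\]
\end{theorem}

For $q>d/2$ and $b_n\ge\text{const}$ this gives back the rates of \cite{GKS07}, without exponential moments or aperiodicity of the walk. The cases left open there read as follows. Let $K_0$ be the infimum in \eqref{KI} for $u=1$ without the constraint $\|\psi\|_2\le1$.

\begin{cor}\label{c:reg}
\begin{enumerate}
\item[(i)] If $q\le d/2$ and $1\ll b_n\ll n^{1/q}$, then
\[
\log\P(\tfrac1nZ_n\ge b_n)\sim-\widehat K_{D,q}(nb_n)^{q/(q+1)}.
\]
\item[(ii)] If $d\le3$ and $\an\ll b_n\ll1$, then Theorem~\ref{t:main} holds with $K=K_G$.
\item[(iii)] If $d\ge4$ and $\an\ll b_n\ll1$, then
\[
\log\P(\tfrac1nZ_n\ge b_n)\sim-\min_{0\le u\le b_n}\Big\{\frac{n(b_n-u)^2}{2\sigma^2\gamma_n}+K_*(nu)^\beta\Big\},\qquad\beta=\frac q{q+1}\wedge\frac d{d+2},
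\]
where $K_*$ equals $\widehat K_{D,q}$, $\widehat K_{D,q}\wedge K_0$ or $K_0$ according as $q<d/2$, $q=d/2$ or $q>d/2$.
\end{enumerate}
\end{cor}

\begin{remark}[The critical case]
For $q=d/2$ we show below that $\widehat K_{D,q}\le K_{D,q}$. The inequality can be strict. Let $S_1$ be uniform on $\{-R,\dots,R\}^d$. Potentials on a single site give $\chi_q\le-\log\P(S_1=0)=d\log(2R+1)$, whereas $K_{D,q}$ is of order $R^{2d/(d+2)}$ by scaling. So the formula of \cite[Theorem 1.1]{GKS07} does not extend to $q=d/2$, although its constant is still positive there.\hfill$\Diamond$
\end{remark}

Theorem~\ref{t:main} is deduced from a single formula without case distinctions:
\begin{equation}\label{R}
\cR_n(b)=\inf_\xi\Big\{\sum_zI(\xi(z))+n\sup_{\theta\ge0}\big[\theta b-\tfrac12\gamma_n\sigma^2\theta^2-\Lambda(\theta\xi)\big]\Big\}.
\end{equation}
Here and in (ii) below, $\xi$ runs over the finitely supported functions $\Z^d\to[0,\infty)$. The next theorem also covers the remaining scales.

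\begin{theorem}[Lattice formula]\label{t:lat}
\begin{enumerate}
\item[(i)] If $\an\ll b_n=O(n^{1/q})$, then $\log\P(\frac1nZ_n\ge b_n)\sim-\cR_n(b_n)$.
\item[(ii)] If $b_n\sim un^{1/q}$ with $u>0$, then $\frac1n\cR_n(b_n)\to\inf_\xi\{D\|\xi\|_q^q+\sup_{\theta\ge0}[\theta u-\Lambda(\theta\xi)]\}$.
\item[(iii)] If $b_n\gg n^{1/q}$, then $\log\P(\frac1nZ_n\ge b_n)\sim-jDb_n^q$, where $j=1$ if $\P(S_1=0)>0$ and $j=2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
We do not treat non-symmetric walks, bounded sceneries, or $q\le1$ (for $q<1$ see \cite{GHK06}). For $b_n\to\infty$, \cite[Theorem 1.1]{GKS07} allows arbitrary lower tails of $Y(0)$, whereas we assume finite variance. In the window $b_n\le\an\log^{10}n$ our proof relies on \cite{FMW08} and \cite{CL04}.\hfill$\Diamond$
\end{remark}

\subsection{Heuristic derivation}\label{s:heur}

Write $Y=\xi+M$, where $\xi$ is a profile bought at the price $\sum I(\xi)$ and $M$ is typical noise. Given $Y$, the cost for the walk is $n$ times the Legendre transform of $\theta\mapsto\Lambda(\theta Y)$. Second order perturbation theory suggests
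\begin{equation}\label{heur}
\Lambda(\theta\xi+\theta M)\approx\Lambda(\theta\xi)+\tfrac12\gamma_n\sigma^2\theta^2,
\end{equation}
and this gives \eqref{R}. The three terms in \eqref{F} come from the noise, from the part of $\theta\xi$ that is small and spread out, and from the part that is of order one on boundedly many sites.

The proof follows this picture. The decomposition $Y\le\xi+M$ comes from revealing the scenery site by site under the conditioned law, and $M$ is then a field of martingale differences. This use of the chain rule for entropy is in the spirit of Marton's argument \cite{M96} and of nonlinear large deviations \cite{CD16}. We prove \eqref{heur} for all profiles at once by a ground state substitution, with a resolvent corrector as in \cite{KV86}. We also use periodization as in \cite{AC03,GKS07}, the IMS localization formula \cite{CFKS87}, Fourier interpolation as in \cite{CLM14}, and a pigeonhole argument familiar from concentration-compactness.

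\section{Variational formulas}\label{s:var}

Unless stated otherwise, $\an\ll b_n=O(n^{1/q})$. We fix a small $\eps\in(0,\frac1{50})$, take $n$ large depending on $\eps$, and abbreviate
\[
b=b_n,\quad x=nb,\quad y=b/\an,\quad s=\cR_n(b),\quad\lambda=s/n,\quad\theta_*=4\lambda/(\eps b).
\]
Constants $c,C$ may depend on $\eps$ but not on $n$. The symbol $o(1)$ refers to $n\to\infty$, and $o_\eps(1)$ is a quantity that vanishes as $\eps\downarrow0$, uniformly in large $n$. We pass to subsequences without comment.

By Assumption (Y) and Kasahara's Tauberian theorem (see \cite[Section 1.2]{GKS07}), $I(r)\sim r^2/2\sigma^2$ as $r\downarrow0$ and $I(r)\sim Dr^q$ as $r\to\infty$. Hence, uniformly in $r$,
\begin{equation}\label{Ireg}
I((1+\eps)r)\le(1+o_\eps(1))I(r),\qquad I(2r)\le CI(r).
\end{equation}

\subsection{Eigenvalues and a priori bounds}

Let $\cE(\phi)=\ip\phi{(1-P)\phi}$. The symbol of $1-P$ is at least $c|k|^2$ on $[-\pi,\pi]^d$ and is asymptotic to $\frac12k\cdot\Gamma k$ at $0$. Let $g(\kappa)$ be $\kappa^{-1/2}$, $\log n$ or $1$ for $d=1$, $d=2$ or $d\ge3$. For $1/n\le\kappa\le C$, Fourier transformation gives
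\begin{equation}\label{four}
\|\phi(\cdot+z)-\phi\|_2^2\le C|z|^2\cE(\phi),\qquad\|\phi\|_\infty^2\le Cg(\kappa)\big(\cE(\phi)+\kappa\|\phi\|_2^2\big).
\end{equation}
For $d\ge3$ the discrete Sobolev inequality gives $\ip{|V|}{\phi^2}\le C\|V\|_{d/2}\cE(\phi)$.

Let $B$ be a large cube or $\Z^d$, and put $\Lambda_B(W)=\log\|\one_Be^{W/2}Pe^{W/2}\one_B\|$. For a cube, $\Lambda_B(W)$ is the exponential growth rate in $t$ of $\max_z\E_z[e^{\ip{\ell_t}W};S_0,\dots,S_t\in B]$, and $\Lambda=\sup_B\Lambda_B$. So $\Lambda_B$ is convex and increasing in $W$. The kernel is symmetric and nonnegative, so the Rayleigh--Ritz principle gives
\begin{equation}\label{crit}
\Lambda_B(W)\le\kappa\iff\cE(\phi)\ge\ip{\phi^2}{1-e^{\kappa-W}}\quad\text{for all }\phi\in\ell^2(B).
\end{equation}
Since $1-e^{-a}\le a$, it follows that
\begin{equation}\label{crit2}
\Lambda(W)\le\kappa\quad\text{if}\quad\ip W{\phi^2}\le\cE(\phi)+\kappa\|\phi\|_2^2\text{ for all }\phi.
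\end{equation}
In particular $\chi_q>0$ for $q\le d/2$. A cube $B$ of side $r$ supports a \emph{bump} $\zeta\ge0$ with $\|\zeta\|_2=1$ and $\|\zeta(\cdot+z)-\zeta\|_2^2\le C|z|^2r^{-2}$. Thus $\cE(\zeta)\le Cr^{-2}$, and $\Lambda_B(0)\ge-Cr^{-2}$ for $r\ge r_1$, say.

We write $\Psi^*(u)=\sup_{\theta\ge0}[\theta u-\Psi(\theta)]$ and
\[
\Psi_{\xi,B}(\theta)=\tfrac12\gamma_n\sigma^2\theta^2+\Lambda_B(\theta\xi),\qquad\Psi_\xi=\Psi_{\xi,\Z^d}.
\]
Recall that the transform of a sum of convex functions is the infimal convolution of their transforms.

\begin{lemma}[A priori bounds]\label{l:apr}
$\cR_n$ is increasing and $\cR_n((1+\eps)u)\le(1+o_\eps(1))\cR_n(u)$ for all $u>0$. Moreover,
\[
c\sqrt y\le s\le Cx^{\frac q{q+1}},\qquad s\le Cn^{\frac d{d+2}}I(b)^{\frac2{d+2}}.
\]
If $b\le1$ then $s\le Cx^{d/(d+2)}$, and if $d\ge2$ then $\lambda\le Cb^2$.
\end{lemma}

\begin{proof}
The infimal convolution shows that $\Psi^*_{(1+\eps)\xi}((1+\eps)u)\le(1+\eps)^2\Psi^*_\xi(u)$. Together with \eqref{Ireg} this gives the first claim. The choice $\xi=0$ gives the last.

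Next let $\xi$ equal $t\ge b$ on a cube of side $r\ge r_1$ and $0$ elsewhere. Then $\Lambda(\theta\xi)\ge(\theta t-Cr^{-2})_+$, so $s\le r^dI(t)+Cx/(tr^2)$. Optimizing in $r$,
\[
s\le CI(t)+CI(t)^{2/(d+2)}(x/t)^{d/(d+2)}.
\]
The choices $t=Cx^{1/(q+1)}$, $t=b$ and $t=1$ give the upper bounds.

Finally, let $\xi$ attain \eqref{R} up to an error $1$. As $I(r)\ge c(r^2\wedge r)$, we have $\|\xi\|_2\le C(1+s)$. Use $\ip\xi{\phi^2}\le\|\xi\|_2\|\phi\|_\infty\|\phi\|_2$, then \eqref{four} with $\kappa=1/n$, then \eqref{crit2}. Since $\sqrt{ng(1/n)}=n\an$, we get $\Lambda(\theta\xi)\le1/n$ for $\theta=c/((1+s)n\an)$. Hence $s+1\ge cy/(1+s)-C$.
\end{proof}

In particular $s\to\infty$, $\lambda\le C$, $\theta_*\to0$ and $\theta_*^qs\le C$. Therefore
\begin{equation}\label{bdd}
\sum I(\xi)\le2s\quad\Longrightarrow\quad\|\xi\|_\infty\le Cs^{1/q}=o(x)\quad\text{and}\quad\theta_*\|\xi\|_\infty\le C.
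\end{equation}

For functions $\Psi_1,\Psi_2\colon[0,\infty)\to(-\infty,\infty]$ we write $\Psi_1\preceq\Psi_2$ if
\[
\Psi_1((1-\eps)\theta)\le\Psi_2(\theta)+\eps\lambda\qquad\text{whenever }\theta\le\theta_*\text{ and }\Psi_2(\theta)\le8\lambda/\eps.
\]

\begin{lemma}[Comparison]\label{l:cmp}
Let $\Psi_2$ be convex with $\Psi_2(0)\le0$, and let $\Psi_1\preceq\Psi_2$. Then, for $u\in[b/2,2b]$,
\[
\Psi_2^*(u)\wedge2\lambda\le\Psi_1^*((1+3\eps)u)+\eps\lambda.
\]
\end{lemma}

\begin{proof}
The function $f(\theta)=\theta u-\Psi_2(\theta)$ is concave and $f(0)\ge0$. Take any $\theta_1$ with $f(\theta_1)\ge0$ and put $\theta=\theta_1\wedge\theta_*$. Then $f(\theta)\ge0$, so $\Psi_2(\theta)\le8\lambda/\eps$ and $f(\theta)+\eps\theta u\ge f(\theta_1)\wedge2\lambda$. Now use $(1-\eps)\theta$ as a test point for $\Psi_1^*((1+3\eps)u)$.
\end{proof}

\subsection{Scaling relations}

For $V\ge0$ on $\R^d$ let $\Lc(V)=\sup\{\int V\psi^2-\cD(\psi)\colon\|\psi\|_2\le1\}$. We claim that
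\begin{equation}\label{dual}
n^{\frac d{d+2}}K_I(u)=\inf_{\psi,\varphi}\Big\{n\cD(\psi)+\int I(\varphi)\Big\}=\inf_{\varphi\ge0}\Big\{\int I(\varphi)+n\sup_{\theta\ge0}[\theta u-\Lc(\theta\varphi)]\Big\},
\end{equation}
where the first infimum is over the pairs admissible in \eqref{KI}. The first equality is a dilation by $n^{1/(d+2)}$. For the second, note that $\psi^2\mapsto\cD(\psi)$ is convex \cite[Theorem 7.8]{LL01}. So $\inf\{\cD(\psi)\colon\|\psi\|_2\le1,\int\varphi\psi^2\ge u\}$ is convex and increasing in $u$, with Legendre transform $\Lc(\theta\varphi)$. Its bitransform is its left-continuous version. This suffices, because $K_I((1+\eps)u)\le(1+o_\eps(1))K_I(u)$ by \eqref{Ireg}. The same holds for $K_G$, and so $\cF_n((1+\eps)u)\le(1+o_\eps(1))\cF_n(u)$.

\begin{lemma}\label{l:K}
Let $q\ge d/2$. Then $K_I(u)\sim K_{D,q}u^{2q/(d+2)}$ as $u\to\infty$. As $u\downarrow0$,
\[
K_I(u)\sim K_G(u)\quad(d\le3),\qquad K_I(u)\sim K_0u^{d/(d+2)}\quad(d\ge4).
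\]
All these constants are positive. Moreover, for every $u>0$ the infimum \eqref{KI} is attained up to a factor $1+\eps$ by a pair in which $\varphi$ is compactly supported and $\varphi\le C(1+u)$.
\end{lemma}

For $d\le3$ this confirms, under our hypotheses, the conjecture in \cite[Remark 1.8]{GKS07}.

\begin{proof}
The constants are positive by the Gagliardo--Nirenberg and Sobolev inequalities. For $K_0$ use that $I(r)\ge cr^{d/2}$ when $2\le d/2\le q$.

Truncating $\varphi$ and multiplying it by a factor close to $1$ shows that each of $K_I(u)$, $K_{D,q}$, $K_G(1)$ and $K_0$ has near-minimizers with bounded, compactly supported $\varphi$. For $K_{D,q}$ and $K_G(1)$, replace such a pair by $(r^{-d/2}\psi(\cdot/r),u\varphi(\cdot/r))$, with $r^{d+2}=u^{-q}$ and $r^{d+2}=u^{-2}$ respectively. This gives the upper bounds as $u\to\infty$ and, for $d\le3$, as $u\downarrow0$.

The map $(\psi,\varphi)\mapsto(u^{1/2}r^{-d/2}\psi(\cdot/r),\varphi(\cdot/r))$ with $r^{d+2}=u$ shows that $u^{-d/(d+2)}K_I(u)$ is the infimum defining $K_0$, restricted to $\|\psi\|_2^2\le1/u$. This settles $d\ge4$.

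For the lower bound as $u\to\infty$, delete the values $\varphi\le r_0$, where $I(r)\ge(1-\eps)Dr^q$ for $r>r_0$. They contribute at most $r_0$ to $\int\varphi\psi^2$. For $u\downarrow0$ and $d\le3$, take a pair of cost at most $Cu^{4/(d+2)}$ and let $m=q\wedge\frac74$. Then $r^m\le CI(r)$ for $r>\eps$. By the H\"older and Gagliardo--Nirenberg inequalities,
\[
\int\varphi\one_{\{\varphi>\eps\}}\psi^2\le C\Big(\int I(\varphi)\Big)^{1/m}\cD(\psi)^{d/2m}\le Cu^{2/m}=o(u).
\]
On $\{\varphi\le\eps\}$ we have $I(\varphi)\ge(1-o_\eps(1))\varphi^2/2\sigma^2$, and the lower bound follows.

The pairs constructed above prove the last claim for small and for large $u$. On a compact range of $u$, finitely many pairs suffice.
\end{proof}

\subsection{Relation between the lattice and continuum eigenvalues}

Functions on $\Z^d$ are identified with step functions on $\R^d$. For $V$ on $\R^d$, let $V^\square(z)$ be its average over $z+[0,1)^d$.

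\begin{lemma}\label{l:lc}
Given $\eps$ and $C_0$, there is $\rho_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\le V\le\rho_0$ on $\R^d$, then $\Lc((1-\eps)V)\le\Lambda(V^\square)$.
\item[(ii)] Let $\rho\le\rho_0$ and $V=V_1+V_2+V_3$ on $\Z^d$, with $V_i\ge0$ and $V_1\le\rho^3$. Assume either that $V_2=V_3=0$, or that
\[
d\ge3,\quad\|V_2\|_{d/2}\le\rho_0,\quad\|V_3\|_1\le\rho^{-1/2},\quad V_3\le C_0,\quad\Lambda(V_3)=0.
\]
Then $\Lambda((1-\eps)V)\le\Lc(V_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi\in H^1(\R^d)$ and $\phi=\psi^\square$. Jensen's inequality gives $\|\phi\|_2\le\|\psi\|_2$ and $\cE(\phi)\le\cD(\psi)$, and Poincar\'e's inequality gives $\|\psi-\phi\|_2^2\le C\cD(\psi)$. With $\kappa=\Lambda(V^\square)\in[0,\rho_0]$, \eqref{crit} implies
\[
(1-\rho_0)\ip{V^\square}{\phi^2}\le\cE(\phi)+(1+\rho_0)\kappa\|\phi\|_2^2.
\]
Hence, for small $\rho_0$,
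\[
\int V\psi^2\le(1+\tfrac\eps2)\ip{V^\square}{\phi^2}+C\rho_0\cD(\psi)\le(1+\eps)\big(\cD(\psi)+\kappa\|\psi\|_2^2\big).
\]

(ii) Let $\kappa=\Lc(V_1)\le\rho^3$ and $w=1-e^{-V_3}$. There is $\delta=\delta(\eps,C_0)>0$ such that, for small $\rho$,
\begin{equation}\label{pw}
1-e^{\kappa-(1-\eps)V}\le(1-\eps)(V_1+V_2)-\kappa+(1+\kappa)(1-e^{-(1-\eps)V_3})\le(1-\delta)(V_1+w)+V_2-\kappa.
\end{equation}
Write $\phi=\phi_1+\phi_2$, where $\phi_1$ carries the frequencies $|k|\le\rho$. Let $\psi$ be the function on $\R^d$ with the same Fourier transform as $\phi_1$ on $\{|k|\le\rho\}$ and no other frequencies. By Plancherel's identity, $\cE(\phi)=\cE(\phi_1)+\cE(\phi_2)$, $\|\psi\|_2\le\|\phi\|_2$ and $\|\phi-\psi\|_2^2\le C\rho^{-2}\cE(\phi)$. Also $\cD(\psi)\le(1+\frac\delta4)\cE(\phi_1)$ for small $\rho$. For $d\ge3$, Cauchy--Schwarz gives $\|\phi_1\|_\infty^2\le C\rho\,\cE(\phi)$. Consequently,
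\begin{align*}
\ip{V_1}{\phi^2}&\le(1+\tfrac\delta4)\big(\cD(\psi)+\kappa\|\phi\|_2^2\big)+C\rho\,\cE(\phi),\\
\ip w{\phi^2}&\le(1+\tfrac\delta4)\cE(\phi_2)+C\rho^{1/2}\cE(\phi),
\end{align*}
where the second line uses \eqref{crit} for $V_3$. Finally $\ip{V_2}{\phi^2}\le C\rho_0\cE(\phi)$. So the right side of \eqref{pw}, tested against $\phi^2$, is at most $\cE(\phi)$ when $\rho_0$ is small. Apply \eqref{crit}.
\end{proof}

\subsection{Evaluation of $\cR_n$}

Theorem~\ref{t:main} follows from Theorem~\ref{t:lat}(i) and the next proposition.

\begin{prop}\label{p:eval}
If $\an\ll b\ll n^{1/q}$, then $\cR_n(b)\sim\cF_n(b)$.
\end{prop}

\begin{proof}
\step1\emph{Lower bound on $\cR_n$.} Let $\xi$ attain \eqref{R} up to a factor $1+\eps$, and put $U=\theta_*\xi$. We split $\xi=\xi_1+\xi_2+\xi_3$ according to the size of its values.

If $q>d/2$, Lemma~\ref{l:apr} gives $s=o(x^{q/(q+1)})$. (For $b\ge1$ compare $n(b^q/n)^{2/(d+2)}$ with $n(b^q/n)^{1/(q+1)}$.) Hence $\|U\|_\infty\to0$, and we take $\xi_1=\xi$.

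Let $q\le d/2$. As $\theta_*\to0$ and $\theta_*^qs\le C$, there is $C_0$ such that $\|U\one_{\{U>\eta\}}\|_q\le C_0$ for each fixed $\eta>0$ and large $n$. Start from a small $\eta_1$ and choose recursively $\rho_j\le\rho_0$ such that
\[
\rho_j^{-1/2}\ge C_0^q\eta_j^{1-q},\qquad\eta_{j+1}:=\rho_j^3<\eta_j.
\]
Among the first $\lceil(2C_0/\rho_0)^q\rceil$ layers $\{\eta_{j+1}<U\le\eta_j\}$ there is one on which $U$ has $\ell^q$-norm, and hence $\ell^{d/2}$-norm, at most $\rho_0/2$. Let $\xi_1$, $\xi_2$ and $\xi_3$ be the parts of $\xi$ below, in and above this layer. Then $\|\theta_*\xi_3\|_1\le\rho_j^{-1/2}$.

If $q<d/2$, we move further values from $\xi_1$ to $\xi_2$: those exceeding $\eps$ if $d=3$, and all of them if $d\ge4$. We have $r^q\le CI(r)$ for $r>\eps$, and for $d\ge4$ also $r^{d/2}\le CI(r)$ for $r\le\eps$. So the sum of $U^{d/2}$ over the moved sites is at most $C(\eta_1^{d/2-q}+\theta_*^{d/2-q})$. For small $\eta_1$ we still have $\|\theta_*\xi_2\|_{d/2}\le\rho_0$.

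Put $t=\|\xi_3\|_q$. Let $\Psi(\theta)=\frac12\gamma_n\sigma^2\theta^2+\Lc(\theta\xi_1)$, except that $\Psi(\theta)=\infty$ if $t>0$ and $\theta t\ge\chi_q$. By Lemma~\ref{l:lc}(ii) and the definition of $\chi_q$, we have $\Psi_\xi\preceq\Psi$. Now
\[
\Psi^*(u)=\inf_{u_1+u_2+u_3=u}\Big\{\frac{u_1^2}{2\sigma^2\gamma_n}+\sup_{\theta\ge0}[\theta u_2-\Lc(\theta\xi_1)]+\frac{\chi_qu_3}t\Big\},
\]
where $\gamma_n=0$, $\xi_1=0$ and $t=0$ force $u_1=0$, $u_2=0$ and $u_3=0$, respectively. Also $\sum I(\xi)\ge\int I(\xi_1)+(1-\eps)Dt^q$. If $d=3$ and $q<3/2$, then $\xi_1\le\eps$, so $I(\xi_1)\ge(1-o_\eps(1))\xi_1^2/2\sigma^2$. Hence \eqref{dual} gives
\[
\sum I(\xi)+n\Psi^*(u)\ge(1-o_\eps(1))\cF_n(u).
\]
Lemma~\ref{l:cmp} with $u=b/(1+3\eps)$ now yields $\cF_n(b)\le(1+o_\eps(1))s$.

\step2\emph{Upper bound on $\cR_n$.} Let $(u_1,u_2,u_3)$ attain \eqref{F} up to a factor $1+\eps$. By Lemma~\ref{l:K} and \eqref{dual}, there is a pair admissible for $u_2$, with compactly supported $\varphi\le C(1+b)$, such that
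\[
n\cD(\psi)+\int I(\varphi)\le(1+o_\eps(1))n^{d/(d+2)}K(u_2).
\]
The case $d=3$, $q<3/2$ needs a separate word. There $n^{3/5}u_2^{4/5}\le Cx^{q/(q+1)}$, so $u_2\to0$ if $b$ is bounded and $u_2=o(b)$ if $b\ge1$. In the first case a dilated near-minimizer of $K_G(1)$ serves. In the second we replace $u_2$ by $0$ and $b$ by $b-u_2$, which is harmless by Lemma~\ref{l:apr}.

If $u_3>0$, fix a finitely supported $V\ge0$ with $\Lambda(V)>0$ and $\|V\|_q\le(1+\eps)\chi_q$, and let $t$ minimize $Dt^q\|V\|_q^q+nu_3/t$. Otherwise put $t=0$. For $\xi=\varphi^\square\vee tV$, Jensen's inequality gives
\[
\sum I(\xi)\le\int I(\varphi)+(1+\eps)Dt^q\|V\|_q^q+C.
\]
Let $\Psi(\theta)=\frac12\gamma_n\sigma^2\theta^2+\Lc(\theta\varphi)$ for $\theta t\le1$, and $\Psi(\theta)=\infty$ otherwise. We have $\lambda\to0$ and $\theta_*(1+b)\to0$. If $\theta t>1$, then $\Psi_\xi(\theta)\ge\Lambda(V)>8\lambda/\eps$. So Lemma~\ref{l:lc}(i) gives $\Psi\preceq\Psi_\xi$. Moreover $\Psi^*(b)\le u_1^2/(2\sigma^2\gamma_n)+\cD(\psi)+u_3/t$. By Lemma~\ref{l:cmp},
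\[
\cR_n\big(b/(1+3\eps)\big)\wedge2s\le(1+o_\eps(1))\cF_n(b)+\eps s+C.
\]
Lemma~\ref{l:apr} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:reg}, given Theorem~\ref{t:main}]
Parts (ii) and (iii) follow from Lemma~\ref{l:K} and the subadditivity of $u\mapsto u^\beta$. In (i), a near-optimal splitting has $u_1=o(b)$, and for $q<d/2$ also $u_2=o(b)$, as in Step~2 above. For $q=d/2$ it suffices, by Lemma~\ref{l:K} and subadditivity, to show that $\widehat K_{D,q}\le K_{D,q}$.

Let $(\psi,\varphi)$ be admissible for $u=1$, with $\varphi$ bounded and compactly supported. For $\theta>\cD(\psi)$ and $V_r=\theta r^{-2}\varphi(\cdot/r)$ we have $\Lc(V_r)>0$ and $\|V_r\|_q=\theta\|\varphi\|_q$. Lemma~\ref{l:lc}(i) with $r\to\infty$ gives $\chi_q\le\cD(\psi)\|\varphi\|_q$. Hence $\cD(\psi)+D\|\varphi\|_q^q\ge\widehat K_{D,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lat}(ii)]
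For the upper bound insert $(b/u)\xi$, with $\xi$ fixed, in \eqref{R}. For the lower bound note that $s\le Cn$, so the Gaussian term takes a share $u_1\le C\sqrt{\gamma_n}=o(b)$ in the infimal convolution. Deleting the values $\xi\le r_0$ lowers $\Lambda(\theta\xi)$ by at most $\theta r_0$, which amounts to replacing $b$ by $b-r_0$. On the other values, $I(r)\ge(1-\eps)Dr^q$ if $r_0$ is large. Rescale $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{t:lat}: Preparations}\label{s:prep}

\subsection{Weighted sums of the scenery}

We write $\Ent(Q)$ for the entropy of a scenery law $Q$ relative to the original one. Recall that $\E_Qf\le\Ent(Q)+\log\E e^f$, and that
\begin{equation}\label{ent}
-\log\P(E)\le(\Ent(Q)+1)/Q(E)\qquad\text{for every event }E.
\end{equation}
Fix $r_0$ with $-\log\P(Y(0)>r)\le(1+\eps)I(r)$ for $r>r_0$. For $r\le r_0$ let $Q_r$ be the exponential tilt of $Y(0)$ with mean $r$. For $r>r_0$ let $Q_r$ be the law of $Y(0)$ given $Y(0)>r$. In both cases $\Ent(Q_r)\le(1+\eps)I(r)$.

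For finitely supported $f\ge0$, $f\ne0$, put
\[
\Phi(f)=\sup_{\theta\ge0}\Big[\theta x-\sum_zH(\theta f(z))\Big]=\min\Big\{\sum I(\xi)\colon\xi\ge0,\ \ip f\xi\ge x\Big\}.
\]
The minimum is attained at $\xi=H'(\theta f)$, with the optimal $\theta$. Two-sided bounds of the following kind go back to \cite{GK95}.

\begin{lemma}\label{l:cr}
There is $C$, independent of $f$ and $x$, such that
\[
e^{-(1+\eps)\Phi(f)-C}\le\P(\ip fY\ge x)\le e^{-\Phi(f)}.
\]
\end{lemma}

\begin{proof}
The upper bound is Chernoff's. Let $\xi$ be the minimizer, $\xi'=\xi+af/\|f\|_2$ and $Q=\bigotimes_zQ_{\xi'(z)}$. Under $Q$ we have $Y\ge\xi'+M$, where $M=Y-\xi'$ at the tilted sites and $M=0$ at the others. The $M(z)$ are independent and centred, with bounded variances. Since $\ip f{\xi'}\ge x+a\|f\|_2$, Chebyshev's inequality gives $Q(\ip fY\ge x)\ge1-\eps$ for a large constant $a$. By convexity and \eqref{Ireg}, $\Ent(Q)\le(1+o_\eps(1))\Phi(f)+C$. Apply \eqref{ent} and rename $\eps$.
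\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lat}(iii)]
For the lower bound, let the walk stay on $j$ sites, at cost $O(n)=o(b^q)$, and let the scenery exceed $b$ there. For the upper bound let $\frac1p+\frac1q=1$. Since $\ell_n\le\lceil n/j\rceil$, we have $\|\ell_n\|_p\le(1+o(1))nj^{-1/q}$. H\"older's inequality gives, for a large constant $r$,
\[
\Phi(\ell_n)\ge(1-\eps)D(x-rn)^q\|\ell_n\|_p^{-q}\ge(1-2\eps)jDb^q.\qedhere
\]
\end{proof}

\begin{lemma}
It suffices to prove Theorem~\ref{t:lat}(i) for sceneries that are bounded below.
\end{lemma}

\begin{proof}
On $\{Y(0)<-m\}$ replace $Y(0)$ by its conditional mean, and let $H_m$ be the new cumulant generating function. By Jensen's inequality, $H_m$ increases with $m$ and $H_m\le H$. We claim that $H(t)\le H_m((1+\eps)t)$ for all $t\ge0$ if $m$ is large. The variances converge, so there are $m_0$ and $t_0>0$ such that this holds for $t\le t_0$ and $m\ge m_0$. For $t\ge t_0$ use $H(t)\le H_m(t)+\P(Y(0)<-m)$ and $H_m((1+\eps)t)\ge H_m(t)+\eps H_{m_0}(t_0)$.

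By \eqref{Ireg}, the replacement therefore changes $I$, $\Phi$ and $\cR_n$ by factors $1+o_\eps(1)$. By Lemma~\ref{l:cr} and Jensen's inequality, the same is true of $\log\P(Z_n\ge x)$, up to an additive constant.
\end{proof}

From now on $Y$ is bounded below. \emph{Until the appendix we assume $y\ge\log^{10}n$}, so that $s\ge c\log^5n$. Put
\[
A=\log n,\qquad L=\lceil\sqrt n/\log n\rceil.
\]
A quantity is \emph{negligible} if it is $o(n^{-k})$ for every $k$. As $q>1$, $e^{-cI(A)}$ is negligible.

If $W$ is $N$-periodic in each coordinate, then
\begin{equation}\label{FK}
\E_ze^{\ip{\ell_t}W}\le N^{d/2}e^{2\|W\|_\infty+t\Lambda(W)}.
\end{equation}
Indeed, the left side is $\ip{e^{W/2}\delta_z}{(e^{W/2}Pe^{W/2})^{t-1}e^{W/2}\one}$, computed on the torus. The operator norm on the torus is at most $e^{\Lambda(W)}$, as one sees by cutting off the periodic Perron eigenfunction on large cubes.

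\subsection{Localization}

\begin{lemma}\label{l:loc}
Let $\xi\ge0$ be $L$-periodic, with $\sum I(\xi)\le2s$ over one period. Then there is a cube $B$ of side $L$ with $\Psi_\xi\preceq\Psi_{\xi,B}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a bump in a cube of side $r$. Expanding the squares gives the IMS inequality
\[
\sum_z\cE(\zeta(\cdot-z)\phi)\le\cE(\phi)+Cr^{-2}\|\phi\|_2^2.
\]
By \eqref{crit}, for periodic $W$ with $\|W\|_\infty\le C$ there is thus a cube $B'$ of side $r$ with $\Lambda(W)\le\Lambda_{B'}(W)+Cr^{-2}$.

Let $\theta_j=(1-\eps)^j\theta_*$. By \eqref{bdd} there is $J\le C\log n$ with $\theta_J\|\xi\|_\infty\le\eps\lambda/2$. Take $r=\lfloor L/(2dJ)\rfloor$, so that $r^{-2}=o(\lambda)$, and let $B_j$ be the cube belonging to $W=\theta_j\xi$. A uniformly shifted cube $B$ of side $L$ contains an $L\Z^d$-translate of $B_j$ with probability at least $1-1/(2J)$. So one $B$ does this for all $j=1,\dots,J$.

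For $\theta_j\le\theta\le\theta_{j-1}$ we obtain $\Lambda((1-\eps)\theta\xi)\le\Lambda(\theta_j\xi)\le\Lambda_B(\theta\xi)+o(\lambda)$. For $\theta\le\theta_J$ use $\Lambda(\theta\xi)\le\eps\lambda/2$ and $\Lambda_B(\theta\xi)\ge-CL^{-2}$.
\end{proof}

\subsection{The effect of the noise}

Let $L\le N\le n^d$. A \emph{noise} is an $N$-periodic random field $M$ with $|M|\le CA$ whose values in one period, in some fixed order, are martingale differences, and whose conditional variances $\sigma_z^2$ satisfy
\begin{equation}\label{var}
\E\sum_z(\sigma_z^2-\sigma^2)^2\le CA^4s\qquad\text{(sum over one period).}
\end{equation}
The next proposition is the rigorous form of \eqref{heur}.

\begin{prop}\label{p:noise}
Let $M$ be a noise. With probability tending to one, the following hold.
\begin{enumerate}
\item[(i)] $\P_z(\ip{\ell_t}M\le-x/\log n)\le e^{-\log^2n}$ for all $z$ and all $t\le n$, where $\P_z$ acts on the walk only.
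\item[(ii)] For every $\xi$ with $0\le\xi\le Cs^{1/q}$, and for $B=\Z^d$ or any cube of side $L$, the function $\widetilde\Psi(\theta)=\Lambda_B(\theta(\xi+M))$ satisfies $\widetilde\Psi\preceq\Psi_{\xi,B}$ and $\Psi_{\xi,B}\preceq\widetilde\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
By Azuma's inequality, for each deterministic $a$ on the torus,
\begin{equation}\label{az}
|\ip aM|\le A^2\|a\|_2
\end{equation}
outside an event of negligible probability. We apply this to polynomially many $a$.

Let $G_\mu$ be the kernel of $(\mu+1-P)^{-1}$ on the torus, for $L^{-2}\le\mu\le C$. Its Fourier representation gives $G_\mu(0)\le Cg(\mu)$. For $d\ge3$ it also gives $\|G_\mu\|_2^2\le C\mu^{-1/2}$, and $G_\mu(0)-\frac12\to\frac12\gamma_n$ when $\mu\to0$. Put $u=G_\mu*M$, so that $M=(1-P)u+\mu u$.

\step1\emph{A crude bound, and proof of (i).} On the torus, $\cE(G_\mu)+\mu\|G_\mu\|_2^2=G_\mu(0)$. So \eqref{az} gives, for all $z$,
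\[
\E\big[(u(z+S_1)-u(z))^2\big]+\mu u(z)^2\le CA^4g(\mu),
\]
where the expectation is over $S_1$. Summing by parts and using Cauchy--Schwarz,
\[
|\ip{\phi^2}M|\le CA^2\sqrt{g(\mu)}\,\|\phi\|_2\big(\cE(\phi)^{1/2}+\mu^{1/2}\|\phi\|_2\big).
\]
By \eqref{crit2},
\begin{equation}\label{crude}
\Lambda(\theta M)\le\mu\qquad\text{for }|\theta|\le cA^{-2}\sqrt{\mu/g(\mu)}.
\end{equation}
Take $\mu=L^{-2}$ and $\theta=-cA^{-2}/(n\an)$. Then $|\theta|x/\log n\ge c\log^7n$ and $n\mu\le\log^2n$. So (i) follows from \eqref{FK} and Chebyshev's inequality.

\step2\emph{Reduction of (ii).} Put $\kappa(\theta)=\frac12\gamma_n\sigma^2\theta^2$. We shall show that, for $\theta_1,\theta_2\in[0,\theta_*]$ and $0\le V\le C$ with $\Lambda_B(\theta_2M+V)\le8\lambda/\eps$,
\begin{equation}\label{key}
\Lambda_B(\theta_1M+(1-\eps)V)-\kappa(\theta_1)\le\Lambda_B(\theta_2M+V)-\kappa(\theta_2)+\eps\lambda.
\end{equation}
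With $V=\theta\xi$, the choices $(\theta_1,\theta_2)=((1-\eps)\theta,0)$ and $(0,\theta)$ then give (ii).

We may assume that one of the following holds:
\[
\text{(A)}\quad A^4\lambda g(\lambda)=o(b^2);\qquad\qquad\text{(B)}\quad d\ge3\text{ and }b\le n^{-2/(d+4)}\log^5n.
\]
This follows from Lemma~\ref{l:apr}. For $b\ge\log^3n$ use $\lambda g(\lambda)\le C\log n$, and for $1\le b\le\log^3n$ use $\lambda\le n^{-c}$. For $b\le1$, the ratio $\lambda g(\lambda)/b^2$ is at most $Cy^{-4/3}$ if $d=1$, at most $C\sqrt{\log n}/y$ if $d=2$, and at most $C(n^2b^{d+4})^{-1/(d+2)}$ if $d\ge3$.

\step3\emph{Case (A).} Here $\kappa(\theta_*)=o(\lambda)$. By \eqref{crude} with $\mu=\lambda$ and convexity, $\Lambda(\theta M)\le o(\lambda)$ for $|\theta|\le C\theta_*$. Write $\theta_1M+(1-\eps)V=(1-\eps)(\theta_2M+V)+\eps\theta_3M$, with $|\theta_3|\le C\theta_*$. By convexity,
\begin{align*}
\Lambda_B(\theta_1M+(1-\eps)V)&\le(1-\eps)\Lambda_B(\theta_2M+V)+o(\lambda),\\
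\Lambda_B(\theta_2M+V)&\ge2\Lambda_B(0)-\Lambda_B(-\theta_2M)\ge-o(\lambda).
\end{align*}
This proves \eqref{key}.

\step4\emph{Case (B): the second order potential.} Put $\tau=\sqrt\lambda$. As $\tau\le Cb$, we have
\[
n^{-1/2}\le\tau\le n^{-c},\qquad\theta_*\le C\tau,\qquad s=n\tau^2\le A^C\tau^{-d/2}.
\]
Take $\mu=\tau^{3/2}$. By \eqref{az}, $\|u\|_\infty\le CA^2\tau^{-3/8}$. Let $w=uM-\frac12M^2-\frac12\gamma_n\sigma^2$. We claim that, uniformly in $\psi$,
\begin{equation}\label{w}
\lambda|\ip{\psi^2}w|\le o(1)\big(\cE(\psi)+\lambda\|\psi\|_2^2\big).
\end{equation}
Let $\nu$ be the uniform distribution on a cube of side $r=\lceil\tau^{-3/5}\rceil\le N$ at the origin. By \eqref{four},
\[
|\ip{\psi^2}{w-\nu*w}|\le Cr\|w\|_\infty\|\psi\|_2\cE(\psi)^{1/2},
\]
and $\tau r\|w\|_\infty\le CA^3\tau^{1/40}\to0$. So it suffices to show that $\|\nu*w\|_\infty\to0$. We have
\[
\nu*w(z_0)=\sum_{z\ne z'}a(z,z')M(z)M(z')+(G_\mu(0)-\tfrac12)\,\nu*M^2(z_0)-\tfrac12\gamma_n\sigma^2,
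\]
with $a(z,z')=\nu(z_0-z)G_\mu(z-z')$. Thus $\|a\|_2^2\le r^{-d}\|G_\mu\|_2^2\le C\tau^{9/5-3/4}$.

In the double sum, bound the inner sum over the earlier of the two sites by \eqref{az}. Then apply Azuma's inequality to the outer sum, with its predictable coefficients truncated at these bounds. The double sum is thus at most $CA^4\|a\|_2\to0$. Azuma's inequality also gives $|\nu*(M^2-\sigma_\cdot^2)|\le A^3r^{-d/2}$. Finally, by \eqref{var} and the Markov and Cauchy--Schwarz inequalities, with probability tending to one,
\[
\|\nu*(\sigma_\cdot^2-\sigma^2)\|_\infty\le A^3(s/r^d)^{1/2}\le A^C\tau^{d/20}\to0.
\]
Hence $\nu*M^2\to\sigma^2$ uniformly, and \eqref{w} follows.

\step5\emph{Case (B): ground state substitution.} For $\theta\le\theta_*$ let $h=1+\theta u$, which is $1+o(1)$ uniformly. We have the identity
\[
\cE(h\psi)=\tfrac12\sum_{z,z'}P(z,z')h(z)h(z')(\psi(z)-\psi(z'))^2+\ip{\psi^2}{h(1-P)h},
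\]
and the first term is $(1+o(1))\cE(\psi)$. Since $(1-P)h=\theta(M-\mu u)$, a Taylor expansion gives
\[
h^2\big(1-e^{\kappa(\theta)-\theta M}\big)-h(1-P)h=\theta^2w+O\big(A^5\tau^{9/4}+A^2\tau^{17/8}\big)=\theta^2w+o(\lambda).
\]
Let $|\kappa'|\le C\lambda$, and write
\[
1-e^{\kappa(\theta)+\kappa'-\theta M-V}=\big(1-e^{\kappa(\theta)-\theta M}\big)+e^{\kappa(\theta)-\theta M}\big[(1-e^{\kappa'})+e^{\kappa'}(1-e^{-V})\big].
\]
With \eqref{w} we obtain, uniformly in $\theta$, $V\ge0$, $\kappa'$ and $\psi$,
\begin{multline}\label{gs}
\cE(h\psi)-\ip{(h\psi)^2}{1-e^{\kappa(\theta)+\kappa'-\theta M-V}}\\
=(1+o(1))\cE(\psi)-(1+o(1))\ip{\psi^2}{1-e^{-V}}+(\kappa'+o(\lambda))\|\psi\|_2^2.
\end{multline}

Now let $\kappa_2=\Lambda_B(\theta_2M+V)-\kappa(\theta_2)\le C\lambda$. For $\kappa'=-\eps\lambda/4$ and a bump $\psi$ of side $L$ in $B$, the right side of \eqref{gs} is negative. So $\kappa_2\ge-\eps\lambda/4$ by \eqref{crit}. Next, \eqref{crit} shows that \eqref{gs} is nonnegative on $\ell^2(B)$ for $(\theta,\kappa')=(\theta_2,\kappa_2)$. As $V\le C$, we have $1-e^{-(1-\eps)V}\le(1-c)(1-e^{-V})$. Hence
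\[
\ip{\psi^2}{1-e^{-(1-\eps)V}}\le(1-\tfrac c2)\big[\cE(\psi)+(\kappa_2+\tfrac12\eps\lambda)\|\psi\|_2^2\big],\qquad\psi\in\ell^2(B).
\]
Therefore \eqref{gs} is also nonnegative on $\ell^2(B)$ for $\theta_1$, $(1-\eps)V$ and $\kappa'=\kappa_2+\eps\lambda$. By \eqref{crit}, this is \eqref{key}.
\end{proof}

\subsection{Decomposing the scenery}

\begin{lemma}\label{l:dec}
Let $Q$ be any law for the scenery on the torus of side $L$, with $\Ent(Q)\le s$. Then, $Q$-almost surely, $Y\le\xi+M$, where $M$ is a noise under $Q$, $\xi\ge0$ and
\[
\E_Q\sum_zI(\xi(z))\le(1+3\eps)\Ent(Q)+1.
\]
\end{lemma}

\begin{proof}
Order the sites. Let $\E^z$ be the $Q$-expectation given the values before $z$, and let $e_z$ be the relative entropy of the conditional law of $Y(z)$. By the chain rule, $\E_Q\sum e_z=\Ent(Q)$. Chernoff's bound gives $\P(I(Y(0)_+)\ge t)\le e^{-t}$. Hence $\E e^{(1-\eps)I(Y(0)_+)}\le1/\eps$, and $\eta=\E[e^{(1-\eps)I(Y(0))};Y(0)>A]$ is negligible. Put $e_*=\eps^{-1}\log(1/\eps)$. The event $\{e_z\ge e_*\}$ is determined by the values before $z$.

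If $e_z\ge e_*$, let $\xi(z)=Y(z)_+$ and $M(z)=0$. The entropy inequality gives
\[
(1-\eps)\E^zI(\xi(z))\le e_z+\log(1/\eps)\le(1+\eps)e_z.
\]

If $e_z<e_*$, let $\overline Y=Y(z)\one_{\{Y(z)\le A\}}$ and $m=\E^z\overline Y$, and put
\[
M(z)=\overline Y-m,\qquad\xi(z)=m_++Y(z)\one_{\{Y(z)>A\}}.
\]
For $t\ge0$, apply the entropy inequality to $t\overline Y+(1-\eps)I(Y(z))\one_{\{Y(z)>A\}}$. Under $\P$ its exponential moment is at most $e^{H(t)}+\eta\le e^{H(t)+\eta}$. Optimizing in $t$,
\[
I(m_+)+(1-\eps)\E^z[I(Y(z));Y(z)>A]\le e_z+\eta.
\]
In particular $m_+\le C$, so $I(\xi(z))\le(1+\eps)I(Y(z))$ on $\{Y(z)>A\}$.

In both cases, then, $\E^zI(\xi(z))\le(1+3\eps)(e_z+\eta)$, and we sum over $z$. Finally, $|\sigma_z^2-\sigma^2|\le CA^2\sqrt{e_z}$ up to a negligible error. This is trivial in the first case and follows from Pinsker's inequality in the second. It gives \eqref{var}.
\end{proof}

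\section{Proof of the upper bound in Theorem~\ref{t:lat}}\label{s:ub}

Let $Y^{\rm per}$ be an $L$-periodic scenery, i.i.d.\ within one period, and let
\[
\pi(Y^{\rm per})=\P_0(\ip{\ell_n}{Y^{\rm per}}\ge x)
\]
be the probability with respect to the walk alone. Since $H$ is superadditive on $[0,\infty)$, projecting $\ell_n$ onto the torus does not increase $\Phi(\ell_n)$. So Lemma~\ref{l:cr} and Jensen's inequality give
\[
\P(Z_n\ge x)\le C(\E\pi)^{1/(1+\eps)}.
\]
It therefore suffices to show that $t=-\log\E\pi$ is at least $(1-o_\eps(1))s$. We may assume $t\le s$.

Let $Q$ be the scenery law with density $\pi/\E\pi$. Then $\Ent(Q)+\E_Q[-\log\pi]=t$. With $\xi$ and $M$ from Lemma~\ref{l:dec}, the nonnegative variable $\sum I(\xi)-\log\pi$ has $Q$-mean at most $(1+3\eps)t+1$. By Markov's inequality,
\begin{equation}\label{real}
\sum I(\xi)-\log\pi\le(1+\eps)\big((1+3\eps)t+1\big)
\end{equation}
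with $Q$-probability at least $\eps/2$. Fix a realization for which \eqref{real} and the conclusions of Proposition~\ref{p:noise} hold.

Let $\widetilde\Psi(\theta)=\Lambda(\theta(\xi+M))$. By \eqref{bdd}, $\|\xi+M\|_\infty=o(x)$. So Chebyshev's inequality and \eqref{FK} give
\[
-\log\pi\ge n\widetilde\Psi^*((1-\eps)b)-C\log n.
\]
By Proposition~\ref{p:noise} and Lemma~\ref{l:loc}, there is a cube $B$ of side $L$ with $\widetilde\Psi\preceq\Psi_\xi\preceq\Psi_{\xi,B}$. Also $\Psi_{\xi,B}\le\Psi_{\xi\one_B}$. Two applications of Lemma~\ref{l:cmp} yield
\[
\widetilde\Psi^*((1-\eps)b)\ge\Psi^*_{\xi\one_B}((1-7\eps)b)\wedge2\lambda-2\eps\lambda.
\]
The profile $\xi\one_B$ is admissible in \eqref{R}, and $B$ is exactly one period. So the left side of \eqref{real} is at least
\[
\cR_n((1-7\eps)b)-2\eps s-C\log n=(1-o_\eps(1))s.
\]
This proves the upper bound.\qed

\section{Proof of the lower bound in Theorem~\ref{t:lat}}\label{s:lb}

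\step1\emph{The strategy of the scenery.} Choose a finitely supported $\xi_0\ge0$ with
\begin{equation}\label{xi0}
\sum I(\xi_0)+n\Psi^*_{\xi_0}((1+12\eps)b)\le(1+o_\eps(1))s.
\end{equation}
The periodic function $\xi_1=\max_{k\in\Z^d}\xi_0(\cdot+kL)$ dominates $\xi_0$, and its cost per period is at most $\sum I(\xi_0)$. Let $B$ be the cube given by Lemma~\ref{l:loc} for $\xi_1$, and put $\xi=\xi_1\one_B$. After a translation, $0\in B$. Let $B^+$ be a concentric cube of side $N=n^d$, and let $Q=\bigotimes_{z\in B^+}Q_{\xi(z)}$.

Put $M(z)=Y(z)\wedge A-\E_Q[Y(z)\wedge A]$ if $\xi(z)\le r_0$, and $M(z)=0$ otherwise. Extend $M$ periodically from $B^+$. By Pinsker's inequality, as in Lemma~\ref{l:dec}, $M$ is a noise under $Q$. Put $W=\xi+M$. Then $Q$-almost surely $Y\ge W-1/n$ on $B^+$.

Let $E$ be the event that this inequality and the conclusions of Proposition~\ref{p:noise} hold. By \eqref{ent},
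\begin{equation}\label{E}
-\log\P(E)\le(1+2\eps)\sum I(\xi_0)+2.
\end{equation}
Fix a scenery in $E$, and let $\widetilde\Psi(\theta)=\Lambda_B(\theta W)$. We have $\Psi_{\xi_0}\le\Psi_{\xi_1}\preceq\Psi_{\xi,B}\preceq\widetilde\Psi$. By \eqref{xi0}, $\Psi^*_{\xi_0}((1+12\eps)b)+2\eps\lambda<2\lambda$. So Lemma~\ref{l:cmp} gives
\begin{equation}\label{til}
\widetilde\Psi^*((1+5\eps)b)\le\Psi^*_{\xi_0}((1+12\eps)b)+2\eps\lambda.
\end{equation}

\step2\emph{The strategy of the walk.} The G\"artner--Ellis theorem is not available, because $\widetilde\Psi$ may have a corner in the limit. We use linear programming instead.

Let $\delta=\eps/8$ and $T=\lceil\delta n\rceil$. A \emph{piece} is a path that starts at some $z\in B$, is stopped at the first time $t$ at which $t=T$ or its \emph{gain} $\ip{\ell_t}W$ is at least $\delta x$, and stays in $B$ up to that time. Its \emph{type} is $i=(z_i,t_i,a_i)$, where $z_i$ is the starting point, $t_i$ the duration and $a_i$ the integer part of the gain. We consider only types with $a_i\ge1$ and positive probability $e^{-c_i}$ under $\P_{z_i}$. As $\|W\|_\infty=o(x)$, we have $a_i\le2\delta x$, and there are at most $n^C$ types. Each has $t_i=T$ or $a_i\ge\delta x-1$. Define
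\[
c^*=\inf\Big\{\sum_ik_ic_i\colon k_i\in[0,\infty),\ \sum_ik_it_i\le(1-\eps)n,\ \sum_ik_ia_i\ge(1+\eps)x\Big\}.
\]
We claim that
\begin{equation}\label{prim}
\P_0(Z_n\ge x\mid Y)\ge n^{-C}e^{-c^*}.
\end{equation}
Suppose $c^*<\infty$. There is an optimal solution with $\sum k_ia_i=(1+\eps)x$ and at most two nonzero $k_i$. It satisfies $\sum k_i\le3/\delta$. Let the walk perform $\lfloor k_i\rfloor$ pieces of type $i$, for each $i$. Their total gain is at least $(1+\eps-4\delta)x=(1+\eps/2)x$.

Before each piece the walk has to reach its starting point. The period of the walk is at most two. So by the local central limit theorem \cite[Section 7]{S76}, for $z,z'\in B$ there is $t\in\{L^2,L^2+1\}$ with $\P_z(S_t=z')\ge cL^{-d}$. The probability of leaving $B^+$ within $n$ steps from $B$ is at most $Cn/N^2=o(L^{-d})$. By Proposition~\ref{p:noise}(i), the probability of a gain below $-x/\log n$ is also $o(L^{-d})$. So each connection can be made inside $B^+$, with gain at least $-x/\log n$, at a polynomial cost.

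The connections take total time $o(n)$. After the last piece the walk runs freely until time $n$. With probability at least $\frac12$ it then stays in $B^+$ and gains at least $-x/\log n$. The total gain exceeds $x+1$, which proves \eqref{prim}.

\step3\emph{Duality.} We claim that
\begin{equation}\label{du}
c^*\le\max\big\{\eps s,\ n\widetilde\Psi^*((1+5\eps)b)\big\}.
\end{equation}
Let $\eps s\le v<c^*$. By linear programming duality, there are $\theta,\kappa\ge0$ with
\[
\theta a_i-\kappa t_i\le c_i\quad\text{for all }i,\qquad(1+\eps)\theta x-(1-\eps)\kappa n\ge v.
\]
In particular $\theta x\ge\eps s/2\gg\log n$. Put $\theta'=(1-\eps)\theta$ and $\kappa'=\kappa+\eps\theta b$, and give a piece the weight $\exp(\theta'\cdot\text{gain}-\kappa'\cdot\text{duration})$. Since $a_i+bt_i\ge\delta x-1$, the expected weight of the pieces of type $i$ is at most
\[
\exp\{-c_i+\theta'(a_i+1)-\kappa't_i\}\le\exp\{\theta-\eps\theta(a_i+bt_i)\}\le e^{-\eps\delta\theta x/2}.
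\]
Pieces with gain below $1$ have duration $T$, so they obey the same bound. Hence, from any starting point, the total expected weight of a piece is at most $\frac12$.

A path in $B$ consists of pieces followed by a remainder of length less than $T$. By the strong Markov property, $\E_z[e^{\theta'\ip{\ell_t}W-\kappa't};S_0,\dots,S_t\in B]$ is therefore bounded in $t$. Thus $\widetilde\Psi(\theta')\le\kappa'$, and
\[
n\widetilde\Psi^*((1+5\eps)b)\ge(1+5\eps)\theta'x-n\kappa'\ge v+\theta x\Big[(1+5\eps)(1-\eps)-\eps-\frac{1+\eps}{1-\eps}\Big]\ge v.
\]
This proves \eqref{du}.

Combining \eqref{xi0}--\eqref{du}, we obtain $-\log\P(Z_n\ge x)\le(1+o_\eps(1))s$. This proves the lower bound.\qed

\section{Appendix: The logarithmic window}

It remains to treat $1\ll y\le\log^{10}n$, for sceneries bounded below. By Proposition~\ref{p:eval}, it suffices to show that $\log\P(Z_n\ge x)\sim-\cF_n(b)$.

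\smallskip\noindent\emph{Dimensions $d\ge2$.} The following is proved in \cite[Section 2]{FMW08}, for walks as in Assumption (S) and centred sceneries with a finite third absolute moment and a finite positive exponential moment. If $d\ge3$ and $n^{1/2}\ll x\ll n^{2/3}$, then
\[
-\log\P(Z_n\ge x)\sim\frac{x^2}{2\sigma^2\gamma_nn}.
\]
If $d=2$ and $\sqrt{n\log n}\ll x\ll n/\log n$, then
\[
-\log\P(Z_n\ge x)\sim\min_{0\le a\le x}\Big\{\frac{(x-a)^2}{2\sigma^2\gamma_nn}+\frac{(\det\Gamma)^{1/4}}{\varkappa^2\sigma}\,\frac a{\sqrt n}\Big\},
\]
where $\varkappa$ is the best constant in $\|\psi\|_4^2\le\varkappa^2\|\nabla\psi\|_2\|\psi\|_2$. Here we have combined their three cases $x\ll\sqrt n\log n$, $x=\text{const}\cdot\sqrt n\log n$ and $x\gg\sqrt n\log n$, using monotonicity in $x$.

For $d\ge3$, the last two terms of \eqref{F} exceed a positive power of $n$ unless $u_2,u_3=o(b)$. So the first formula is asymptotic to $\cF_n(b)$. For $d=2$, optimizing over $\varphi$ gives
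\[
K_G(u)=\inf_{\|\psi\|_2=1}\Big\{\cD(\psi)+\frac{u^2}{2\sigma^2\|\psi\|_4^4}\Big\}=\frac{(\det\Gamma)^{1/4}}{\varkappa^2\sigma}\,u.
\]
So the second formula is asymptotic to $\cF_n(b)$ by Lemma~\ref{l:K}.

\smallskip\noindent\emph{Dimension $d=1$.} Chen and Li \cite{CL04} (see also \cite[Section 7.2]{Ch10}) proved that, under Assumption (S) and for $1\ll r_n\ll n$,
\begin{equation}\label{CL}
\log\P\big(\|\ell_n\|_2^2\ge n^{3/2}r_n^{1/2}\big)\sim-\tfrac32\Gamma r_n.
\end{equation}
Since $\E\ell_n(0)\le C\sqrt n$, the Markov property gives $\P(\ell_n(0)\ge kC\sqrt n)\le2^{-k}$ with a larger $C$. A union bound over the times of first visits shows that $\|\ell_n\|_\infty\le\sqrt n\log^{20}n$ outside an event of probability $e^{-\log^{19}n}$. On the good event,
\[
\sum_zH(\theta\ell_n(z))\sim\tfrac12\sigma^2\theta^2\|\ell_n\|_2^2\qquad\text{uniformly for }\theta\le x^{-1}\log^{16}n.
\]
Put $\Phi_G=x^2/(2\sigma^2\|\ell_n\|_2^2)$. By concavity in $\theta$, we get $\Phi(\ell_n)\sim\Phi_G$ when $\Phi_G\le\log^{15}n$, and $\Phi(\ell_n)\ge\frac12\log^{15}n$ otherwise.

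Note that $y^{4/3}\le\log^{14}n$. Slice the range of $a=\|\ell_n\|_2^2/(n^{3/2}y^{2/3})$ into finitely many short intervals and a half-line. Lemma~\ref{l:cr} and \eqref{CL} then give
\[
-\log\P(Z_n\ge x)\sim y^{4/3}\min_{a>0}\Big\{\frac32\Gamma a^2+\frac1{2\sigma^2a}\Big\}.
\]
The sharp Gagliardo--Nirenberg inequality on $\R$ reads $\|\psi'\|_2^2\ge3\|\psi\|_4^8$ for $\|\psi\|_2=1$. So the minimum equals $K_G(1)$, and the right side is $n^{1/3}K_G(b)\sim\cF_n(b)$ by Lemma~\ref{l:K}. This completes the proofs of Theorems~\ref{t:main} and~\ref{t:lat}.\qed

\begin{thebibliography}{CFKS87}

\bibitem[A08]{A08} A.~Asselah, Large deviations estimates for self-intersection local times for simple random walk in $\Z^3$, \emph{Probab. Theory Related Fields} {\bf 141} (2008).

\bibitem[A09]{A09} A.~Asselah, Large deviation principle for self-intersection local times for random walk in $\Z^d$ with $d\ge5$, \emph{ALEA} {\bf 6} (2009), 281--322.

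\bibitem[AC03]{AC03} A.~Asselah and F.~Castell, Large deviations for Brownian motion in a random scenery, \emph{Probab. Theory Related Fields} {\bf 126} (2003).

\bibitem[AC07a]{AC07a} A.~Asselah and F.~Castell, A note on random walk in random scenery, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 43} (2007).

\bibitem[AC07b]{AC07b} A.~Asselah and F.~Castell, Random walk in random scenery and self-intersection local times in dimensions $d\ge5$, \emph{Probab. Theory Related Fields} {\bf 138} (2007).

\bibitem[B89]{B89} E.~Bolthausen, A central limit theorem for two-dimensional random walks in random sceneries, \emph{Ann. Probab.} {\bf 17} (1989).

\bibitem[Ca10]{Ca10} F.~Castell, Large deviations for intersection local times in critical dimension, \emph{Ann. Probab.} {\bf 38} (2010), 927--953.

\bibitem[CLM14]{CLM14} F.~Castell, C.~Laurent and C.~M\'elot, Exponential moments of self-intersection local times of stable random walks in subcritical dimensions, \emph{J. London Math. Soc.} {\bf 89} (2014); arXiv:1205.4917.

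\bibitem[CD16]{CD16} S.~Chatterjee and A.~Dembo, Nonlinear large deviations, \emph{Adv. Math.} {\bf 299} (2016).

\bibitem[Ch10]{Ch10} X.~Chen, \emph{Random Walk Intersections: Large Deviations and Related Topics}, Amer. Math. Soc., 2010.

\bibitem[CL04]{CL04} X.~Chen and W.~V.~Li, Large and moderate deviations for intersection local times, \emph{Probab. Theory Related Fields} {\bf 128} (2004), 213--254.

\bibitem[CFKS87]{CFKS87} H.~Cycon, R.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem[FMW08]{FMW08} K.~Fleischmann, P.~M\"orters and V.~Wachtel, Moderate deviations for a random walk in random scenery, \emph{Stochastic Process. Appl.} {\bf 118} (2008); arXiv:math/0604293.

\bibitem[GHK06]{GHK06} N.~Gantert, R.~van der Hofstad and W.~K\"onig, Deviations of a random walk in a random scenery with stretched exponential tails, \emph{Stochastic Process. Appl.} {\bf 116} (2006).

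\bibitem[GKS07]{GKS07} N.~Gantert, W.~K\"onig and Z.~Shi, Annealed deviations of random walk in random scenery, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 43} (2007); arXiv:math/0408327.

\bibitem[GK95]{GK95} E.~D.~Gluskin and S.~Kwapie\'n, Tail and moment estimates for sums of independent random variables with logarithmically concave tails, \emph{Studia Math.} {\bf 114} (1995).

\bibitem[KS79]{KS79} H.~Kesten and F.~Spitzer, A limit theorem related to a new class of self similar processes, \emph{Z. Wahrsch. Verw. Gebiete} {\bf 50} (1979).

\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} {\bf 104} (1986).

\bibitem[La10]{La10} C.~Laurent, Large deviations for self-intersection local times of stable random walks, \emph{Stochastic Process. Appl.} {\bf 120} (2010).

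\bibitem[LL01]{LL01} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem[M96]{M96} K.~Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} {\bf 24} (1996).

\bibitem[S76]{S76} F.~Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\end{thebibliography}
\end{document}
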